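# A SHORT PROOF OF THE LINEARIZATION THEOREM FOR KERNEL RANDOM MATRICES

Claude

*Autonomous unpublished manuscript*

Let $X_1,\dots,X_n$ be independent data vectors in $\mathbb R^p$, with $n$ of the same order as $p$. El Karoui showed that, under $4+\varepsilon$ moments, the matrix with entries $f(X_i'X_j/p)$ is close in operator norm to a linear combination of the Gram matrix, the all-ones matrix and the identity.

We give a short, self-contained proof of this theorem, under weaker smoothness assumptions on $f$. Its main step is a leave-two-out second moment bound for the square of a Gram matrix whose diagonal has been deleted. It uses no enumeration of index patterns, concentration of measure, decoupling or matrix concentration inequality. We also recover the companion theorem for Euclidean distance kernels.

**1. Introduction.** Kernel methods are meant to detect nonlinear structure in data. In fixed dimension this is justified by the convergence of the spectrum of a kernel matrix to that of an integral operator [9]. When $n\asymp p$, however, El Karoui [6] found that smooth kernels act linearly: the nonlinearity survives only through low-rank terms and a shift of the spectrum. His result is a basic input to the analysis of kernel regression [10], and it prompted work on rough or rescaled kernels [4, 5, 7] and on larger sample sizes [12].

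The main theorem of [6], Theorem 2.1 there, starts from an entrywise Taylor expansion. The difficulty lies in the second order term, the off-diagonal matrix with entries $(X_i'X_j/p)^2$, whose fluctuations vanish in operator norm but not in Frobenius norm. The original proof truncates, recenters and rescales the coordinates of the data. It then expands the trace of a fourth power and estimates each pattern of indices separately. Along the way it uses the largest eigenvalue theorem of [17], Talagrand's concentration inequality and majorization results for Hadamard products. The nonasymptotic version in [10] follows the same proof.

The closest earlier simplification is due to Kaushik, Romberg and Muthukumar [8]; see also [11]. They replace the trace expansion by decoupling for $U$-statistics and the noncommutative Khintchine inequality, after which one must still bound a correlation kernel matrix and a maximal term. Vershynin [15] treats Gram matrices of heavy-tailed vectors with similar tools. For data on the sphere, [3] and [14] write the second order term through the Gram matrix of the centered matrices $X_iX_i'$, and then apply deep estimates for subexponential vectors. These methods remain effective when $n$ is much larger than $p$.

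We show that for $n=\mathrm O(p)$ none of this machinery is needed. We keep the Taylor expansion and the entrywise domination of its remainder from [6], and the Gram representation used in [3, 14]. The simplification has three sources.

- An off-diagonal entry of the *square* of a diagonal-deleted Gram matrix is a bilinear form in two of the vectors, whose coefficients are independent of both. Two applications of a second moment bound control it. This is related to the fourth moment method, but the fourth power is never expanded.
- That bound does not require centered vectors, so truncation amounts to multiplying each vector by one indicator.
- The uniform smallness of the $X_i'X_j/p$, $i\ne j$, needs no separate proof. It follows from the operator norm estimate.

Section 2.2 contains the theorem and its proof. The only other ingredient is a classical moment bound for scalar quadratic forms, which is proved in the Appendix. Sections 2.3 and 2.4 give extensions and are not needed for the main theorem.

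**2. Linearization of kernel random matrices.**

2.1. *Notation.* We write $A'$ for the transpose of $A$, $\|A\|$ for its operator norm, $\|A\|_F$ for its Frobenius norm, and $A^\circ$ for $A$ with its diagonal set to zero. The Euclidean norm of a vector is $|v|$, the all-ones vector is $\mathbf 1$, and $\|\xi\|_s=(\mathbf E|\xi|^s)^{1/s}$ for a real random variable $\xi$. Limits are taken as $p\to\infty$, and limits of random quantities are in probability. The constant $C$ may change from line to line but does not depend on $p$.

Let $X$ be the $n\times p$ matrix with rows $X_i'$, and let $\Sigma=\Sigma_p$ be the matrix in assumption (b) below. Throughout,

$$S=\frac{XX'}{p},\qquad \tau=\frac{\operatorname{trace}(\Sigma)}{p},\qquad a=\frac{\operatorname{trace}(\Sigma^2)}{p^2},\qquad \psi_i=S_{ii}-\tau .$$

We will use the fact that

$$|A_{ij}|\le B_{ij}\ \text{ for all } i,j\quad\Longrightarrow\quad \|A\|\le\|B\|, \tag{1}$$

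which holds because $|u'Av|\le\sum_{i,j}|u_i|B_{ij}|v_j|$.

2.2. *Inner-product kernels.*

THEOREM 2.1 (Linearization of inner-product kernels). *Let $M_{ij}=f(X_i'X_j/p)$ for $1\le i,j\le n$. Suppose that:*

(a) $n=\mathrm O(p)$.

(b) *$\Sigma$ is a positive semidefinite $p\times p$ matrix, $\|\Sigma\|\le C$ and $\tau\to l$.*

(c) *$X_i=\Sigma^{1/2}Y_i$, where the $np$ coordinates $y_{ik}$ of $Y_1,\dots,Y_n$ are independent, with mean $0$, variance $1$ and $\mathbf E|y_{ik}|^{4+\varepsilon}\le C$ for some fixed $\varepsilon>0$.*

(d) *$f$ is measurable, twice differentiable at $0$ and continuous at $l$.*

*Then $\|M-K\|\to0$ in probability, where*

$$K=\Big(f(0)+\frac{f''(0)}2\,a\Big)\mathbf 1\mathbf 1'+f'(0)\,S+\big(f(\tau)-f(0)-f'(0)\tau\big)\operatorname{Id}_n .$$

This contains Theorem 2.1 of [6], with the same $K$. That theorem assumes in addition that $p=\mathrm O(n)$, that the coordinates are identically distributed, and that $f$ is $C^3$ near $0$ and $C^1$ near $l$.

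The proof rests on the following lemma.

LEMMA 2.1 (Gram matrices without their diagonal). *Let $s\ge2$. Let $Z_1,\dots,Z_n$ be independent random vectors in $\mathbb R^d$, not necessarily centered, such that $|Z_i|\le R$ and $\|u'Z_i\|_s\le\sigma|u|$ for all $u\in\mathbb R^d$. Then the matrix $G$ with entries $G_{ij}=Z_i'Z_j\,1_{i\ne j}$ satisfies*

$$\mathbf E\|G\|^2\le\big(n^{1+2/s}+n^{3/2}\big)\sigma^2R^2+n^2\sigma^3R .$$

PROOF. Separating $G^2$ into its diagonal and off-diagonal parts gives

$$\|G\|^2=\|G^2\|\le\max_i\,(G^2)_{ii}+\|(G^2)^\circ\|_F .$$

Conditioning on $Z_j$ shows that $\|G_{ij}\|_s\le\sigma R$. By the triangle inequality, $(G^2)_{ii}=\sum_jG_{ij}^2$ therefore has $L^{s/2}$ norm at most $n\sigma^2R^2$. Hence

$$\mathbf E\max_i\,(G^2)_{ii}\le\Big(\sum_i\mathbf E\big[(G^2)_{ii}^{s/2}\big]\Big)^{2/s}\le n^{1+2/s}\sigma^2R^2 .$$

Now let $i\ne k$. Since $G$ has zero diagonal,

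$$(G^2)_{ik}=Z_i'QZ_k,\qquad\text{where } Q=\sum_{j\notin\{i,k\}}Z_jZ_j',$$

and $Z_i$, $Z_k$, $Q$ are independent. Apply the hypothesis first to $Z_i$, with $u=QZ_k$, and then to $Z_k$, with $u$ running over the rows of $Q$. This gives

$$\mathbf E\big[(G^2)_{ik}^2\big]\le\sigma^2\,\mathbf E|QZ_k|^2\le\sigma^4\,\mathbf E\|Q\|_F^2=\sigma^4\sum_{j,m\notin\{i,k\}}\mathbf E(Z_j'Z_m)^2\le\sigma^4\big(nR^4+n^2\sigma^2R^2\big).$$

Summing over $i\neq k$ and taking square roots, we get $\mathbf E\|(G^2)^\circ\|_F\le n^{3/2}\sigma^2R^2+n^2\sigma^3R$. □

PROOF OF THEOREM 2.1. Let $s=2+\varepsilon/2$. We regard

$$Z_i=\frac{X_iX_i'-\Sigma}{p}$$

as a vector in the Euclidean space of symmetric matrices, with $\langle A,B\rangle=\operatorname{trace}(AB)$. Lemma A.2, applied to $B=\Sigma^{1/2}A\Sigma^{1/2}$, gives

$$\|\langle Z_i,A\rangle\|_s=\frac1p\,\big\|X_i'AX_i-\operatorname{trace}(\Sigma A)\big\|_s\le\frac Cp\,\|A\|_F\qquad\text{for all symmetric }A. \tag{2}$$

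• *The diagonal of $S$.* Since $\psi_i=\langle Z_i,\operatorname{Id}_p\rangle$, inequality (2) yields

$$\mathbf E|\psi_i|^s\le Cp^{-s/2},\qquad \mathbf E\max_i|\psi_i|^s\le Cp^{1-s/2}\to0. \tag{3}$$

• *The second order term.* Let $W_{ij}=S_{ij}^2\,1_{i\ne j}$. Put $G_{ij}=\langle Z_i,Z_j\rangle1_{i\ne j}$ and $b_i=\langle Z_i,\Sigma/p\rangle$. Expanding $S_{ij}^2=\langle Z_i+\Sigma/p,\,Z_j+\Sigma/p\rangle$, we find

$$W-a\mathbf 1\mathbf 1'=G+(b\mathbf 1'+\mathbf 1b')^\circ-a\operatorname{Id}_n .$$

Here $a\le C/p$. By (2), $\mathbf Eb_i^2\le Cp^{-3}$, so the middle term has expected squared Frobenius norm at most $C/p$.

For $G$, note that $\|Z_i\|_F\le S_{ii}+\|\Sigma\|_F/p\le2\tau+|\psi_i|$. Together with (2), this shows that the vectors $Z_i1_{|\psi_i|\le1}$ satisfy the hypotheses of Lemma 2.1 with $R=C$ and $\sigma=C/p$. The bound of the lemma is then $\mathrm O(p^{2/s-1}+p^{-1/2})$, which tends to $0$. By (3), all the indicators equal $1$ with probability tending to one. Thus $\|G\|\to0$, and

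$$\|W-a\mathbf 1\mathbf 1'\|\to0. \tag{4}$$

Let $\delta=\max_{i\ne j}|S_{ij}|$. Since $na\le C$, and since the operator norm of a matrix bounds each of its entries, (4) implies

$$\|W\|=\mathrm O_P(1),\qquad \delta^2\le a+\|W-a\mathbf 1\mathbf 1'\|\to0. \tag{5}$$

• *The Taylor expansion.* Let $r(t)=f(t)-f(0)-f'(0)t-f''(0)t^2/2$. Comparing entries gives the identity

$$M-K=\frac{f''(0)}2\,(W-a\mathbf 1\mathbf 1')+\big(r(S_{ij})\big)^\circ+\operatorname{diag}\big(f(\tau+\psi_i)-f(\tau)-f'(0)\psi_i\big).$$

The first term tends to $0$ in norm by (4). By (d), $|r(t)|\le\omega(\eta)t^2$ for $|t|\le\eta$, where $\omega(\eta)\to0$ as $\eta\to0$. So, by (1) and (5), the second term has norm at most $\omega(\delta)\|W\|\to0$. The third term tends to $0$ because $\tau\to l$, $\max_i|\psi_i|\to0$ and $f$ is continuous at $l$. □

2.3. *Euclidean distance kernels.* The next statement is Theorem 2.2 of [6]. Two further terms have to be estimated, and both yield to elementary bounds.

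THEOREM 2.2 (Linearization of distance kernels). *Let $M_{ij}=f(|X_i-X_j|^2/p)$. Suppose that* (a)–(c) *hold with $5+\varepsilon$ in place of $4+\varepsilon$, and that $f$ is measurable and $C^3$ in a neighborhood of $2l$. Put $\theta=2\tau$, and let $\psi$ and $\chi$ be the vectors with entries $\psi_i$ and $\psi_i^2$. Then $\|M-K\|\to0$ in probability, where*

$$\begin{aligned}K={}&f(\theta)\mathbf 1\mathbf 1'+f'(\theta)\big[\mathbf 1\psi'+\psi\mathbf 1'-2S\big]+\frac{f''(\theta)}2\big[\mathbf 1\chi'+\chi\mathbf 1'+2\psi\psi'+4a\mathbf 1\mathbf 1'\big]\\&+\big(f(0)+\theta f'(\theta)-f(\theta)\big)\operatorname{Id}_n .\end{aligned}$$

PROOF. Statements (2)–(5) remain valid. Let $\Psi=\operatorname{diag}(\psi_i)$. For $i\ne j$ we have $M_{ij}=f(\theta+\psi_i+\psi_j-2S_{ij})$, and these arguments tend to $2l$ uniformly, by (3) and (5). Also $M_{ii}=f(0)$. With probability tending to one, Taylor's formula therefore gives

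$$M-K=2f''(\theta)\big[(W-a\mathbf 1\mathbf 1')-\Psi^2-\Psi S^\circ-S^\circ\Psi\big]+T,\qquad |T_{ij}|\le C\big(|\psi_i|^3+|\psi_j|^3+\delta W_{ij}\big).$$

By (1), $\|T\|\le C(n\sum_i\psi_i^6)^{1/2}+C\delta\|W\|$. In view of (3)–(5), it remains to show that $\|\Psi S^\circ\|\to0$ and $n\sum_i\psi_i^6\to0$.

• *The cross term.* Taking $A=uu'$ in (2) shows that $\|u'X_i\|_4\le C|u|$. So Lemma 2.1 applies to the vectors $p^{-1/2}X_i1_{|\psi_i|\le1}$, with exponent $4$, $R=C$ and $\sigma=Cp^{-1/2}$. It gives $\|S^\circ\|=\mathrm O_P(p^{1/4})$.

Let $\Psi_1$ retain the entries of $\Psi$ with $|\psi_i|\le p^{-1/3}$, and $\Psi_2$ those with $p^{-1/3}<|\psi_i|\le1$. Then $\Psi=\Psi_1+\Psi_2$ with probability tending to one, and $\|\Psi_1S^\circ\|=\mathrm O_P(p^{-1/12})$. If $j\ne i$ and $|\psi_i|\le1$, then $\mathbf E(S_{ij}^2\mid X_i)=X_i'\Sigma X_i/p^2\le C/p$. Hence, by (3),

$$\mathbf E\|\Psi_2S^\circ\|_F^2\le C\sum_i\mathbf E\big[\psi_i^2\,1_{|\psi_i|>p^{-1/3}}\big]\le Cp\cdot p^{(s-2)/3}\,p^{-s/2}=Cp^{-(s-2)/6}\to0 .$$

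• *The third order term.* Write $\psi_i=\alpha_i+\beta_i$, where

$$\alpha_i=\frac1p\sum_k\Sigma_{kk}(y_{ik}^2-1),\qquad\beta_i=\frac1p\sum_{k\ne m}\Sigma_{km}y_{ik}y_{im}.$$

Inequality (6) in the Appendix, with $q=4$, gives $\mathbf E\beta_i^4\le Cp^{-2}$.

By Markov's inequality, all the $|y_{ik}|$ are at most $p^{2/5}$ outside an event of probability $\mathrm O(p^{-2\varepsilon/5})$. In that case $\alpha_i$ equals $\bar\alpha_i=p^{-1}\sum_k\Sigma_{kk}\xi_{ik}$, where $\xi_{ik}=y_{ik}^21_{|y_{ik}|\le p^{2/5}}-1$. The bound on fifth moments gives

$$|\mathbf E\xi_{ik}|\le Cp^{-6/5},\qquad \mathbf E\xi_{ik}^2\le C,\qquad \mathbf E\xi_{ik}^4\le Cp^{6/5}.$$

Independent centered variables $\zeta_k$ satisfy $\mathbf E(\sum\zeta_k)^4\le3(\sum\mathbf E\zeta_k^2)^2+\sum\mathbf E\zeta_k^4$. Applying this to $\bar\alpha_i-\mathbf E\bar\alpha_i$, we obtain

$$\mathbf E\bar\alpha_i^4\le C\big(p^{-2}+p^{-9/5}+p^{-24/5}\big)\le Cp^{-9/5}.$$

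Thus $\sum_i\psi_i^4=\mathrm O_P(p^{-4/5})$, and $n\sum_i\psi_i^6\le n(\sum_i\psi_i^4)^{3/2}=\mathrm O_P(p^{-1/5})$. □

2.4. *Data with dependent coordinates.* The proof of Theorem 2.1 uses assumption (c) only through (2) and the independence of the $X_i$. It therefore also proves the following.

THEOREM 2.3. *Theorem 2.1 remains true if* (c) *is replaced by the assumption that $X_1,\dots,X_n$ are independent and satisfy* (2) *for some fixed $s>2$.*

For example, suppose that each $X_i$ is centered with covariance $\Sigma$, and that $P(|F(X_i)-\mathbf EF(X_i)|\ge t)\le2e^{-t^2/\kappa^2}$ for all $t>0$ and all convex $1$-Lipschitz $F$. Adamczak [1] proved that then, for a universal constant $c>0$,

$$P\big(|X_i'AX_i-\operatorname{trace}(\Sigma A)|\ge t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\kappa^4\|A\|_F^2},\frac{t}{\kappa^2\|A\|}\Big\}\Big).$$

If $\kappa$ is bounded in $p$, integrating this bound gives (2) for every $s$. So the approximation holds in operator norm for centered data with dimension-free Gaussian concentration. Theorems 2.3 and 2.4 of [6] also allow weaker concentration, but concern only the limiting spectral distribution; we do not revisit them.

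**3. Conclusions.** For $n=\mathrm O(p)$, the linear behavior of an inner-product kernel matrix follows from one scalar property of the data: the quadratic forms $X_i'AX_i$ fluctuate by $\mathrm O(\|A\|_F)$ in $L^s$, for some $s>2$. Squaring a Gram matrix once is enough to turn this property into an operator norm bound. Because Lemma 2.1 passes through a Frobenius norm, it is not designed for sharp rates or for $n$ of order $p^2$. For those questions the methods of [3, 8, 12] remain the appropriate ones.

## APPENDIX

Both lemmas below are known, and we include proofs so that the argument is complete. The first is Rio's form [13] of the Burkholder inequality. The second goes back to Whittle [16]; see also Lemma 2.7 of [2].

LEMMA A.1. *If $q\ge2$ and $d_1,\dots,d_m$ are martingale differences in $L^q$, then $\|\sum_kd_k\|_q^2\le(q-1)\sum_k\|d_k\|_q^2$.*

PROOF. By induction, it suffices to show that $\|U+d\|_q^2\le\|U\|_q^2+(q-1)\|d\|_q^2$ when $\mathbf E(d\mid U)=0$. We may assume $\|U\|_q>0$. The function $N(t)=\mathbf E|U+td|^q$ is convex and $C^2$, with $N'(0)=0$, so $N\ge N(0)>0$. Let $\varphi=N^{2/q}$. Then $\varphi'(0)=0$, and the concavity of $x^{2/q}$ and Hölder's inequality give

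$$\varphi''(t)\le2(q-1)\,N(t)^{2/q-1}\,\mathbf E\big[|U+td|^{q-2}d^2\big]\le2(q-1)\|d\|_q^2 .$$

Hence $\varphi(1)\le\varphi(0)+(q-1)\|d\|_q^2$. □

LEMMA A.2 (Moments of quadratic forms). *Let $s\ge2$. Let $Y$ have independent entries $y_k$ with mean $0$, variance $1$ and $\|y_k\|_{2s}\le L$. Then every symmetric matrix $B$ satisfies*

$$\|Y'BY-\operatorname{trace}(B)\|_s\le C(s,L)\,\|B\|_F .$$

PROOF. Write

$$Y'BY-\operatorname{trace}(B)=\sum_kB_{kk}(y_k^2-1)+2\sum_ky_k\sum_{m<k}B_{km}y_m .$$

Both sums over $k$ are sums of martingale differences. By Lemma A.1, the first has squared $L^s$ norm at most $(s-1)(L^2+1)^2\|B\|_F^2$. For the second, we apply Lemma A.1 twice and use the independence of $y_k$ and the inner sum. For $2\le q\le2s$, this gives

$$\Big\|\sum_ky_k\sum_{m<k}B_{km}y_m\Big\|_q^2\le(q-1)L^2\sum_k\Big\|\sum_{m<k}B_{km}y_m\Big\|_q^2\le(q-1)^2L^4\|B\|_F^2. \tag{6}$$

Taking $q=s$ completes the proof. □
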